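\documentclass[11pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}

\title{Tight Revenue Guarantees for Selling Many Items Separately\\ via Flat Revenue Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much revenue is lost by selling $m$ independent items separately to one additive buyer. For regular items we give the exact answer for every $m$: the worst-case ratio of the optimal revenue to the revenue of separate selling is
$\beta_m=\frac1m\sup_p p\cdot\Pr[1/U_1+\dots+1/U_m\ge p]$,
where the $U_i$ are independent and uniform on $(0,1)$. The proof shows that flat revenue curves are the worst case, and that for any number of identical flat curves it is optimal to sell only the grand bundle. For arbitrary distributions we show that the worst-case ratio is $\beta_m+o(1)=\ln m-\ln\ln\ln m-\gamma+o(1)$, where $\gamma$ is Euler's constant. The best previous upper bound for general $m$, due to Giannakopoulos and Hahn~\cite{GH26}, was $H_m=\ln m+\gamma+o(1)$.
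\end{abstract}

\section{Introduction}

Consider a seller who has $m$ items and faces one buyer. The buyer's values for the items are drawn independently from known distributions, and his value for a set of items is the sum of their values. The simplest course for the seller is to \emph{sell separately}, posting one price for each item. We determine what fraction of the optimal revenue this guarantees her.

For one item nothing is lost, since Myerson~\cite{M81} proved that a posted price is optimal. With two items, however, the optimal mechanism may need a continuum of lotteries~\cite{DDT17}, and its revenue may fall when the buyer's values rise~\cite{HR15}. This led Hart and Nisan~\cite{HN17}, in work first circulated in 2012, to ask for the worst-case ratio $\rho_m$ between the optimal revenue and the revenue of separate selling. They proved that $\rho_m=O(\log^2m)$. They also proved that $\rho_m=\Omega(\log m)$, by bundling items drawn from the \emph{equal revenue} distribution, which is regular. Li and Yao~\cite{LY13} reduced the upper bound to $O(\log m)$, and Babaioff et al.~\cite{BILW20} reduced it to $\ln m+3$. Most recently, Giannakopoulos and Hahn~\cite{GH26} obtained the harmonic number $H_m$.

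Sharper bounds are available for two items. Hart and Nisan~\cite{HN17} showed that bundling is optimal for two equal revenue items, where it gives the ratio $1+W(1/e)\approx1.278$; here $W$ is the Lambert function. Hart and Reny~\cite{HR19} gave an upper bound of $1+1/\sqrt e$ in general and of $1+1/e$ for regular items. Giannakopoulos and Hahn~\cite{GH26} proved that $1+W(1/e)$ is exact for two identically distributed items.

For $m\ge3$, to our knowledge, no exact value was known, even for regular and identically distributed items. One obstacle is that an exact value requires the optimal revenue of a worst-case instance, and few instances with many items have been solved. Bundling is known to be optimal for i.i.d.\ exponential items~\cite{G15}, and for i.i.d.\ uniform items on $[c,c+1]$ with $c$ large~\cite{DDT17}. We know of no solution for three or more equal revenue items.

\subsection{Our Results}

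We settle the problem for any number of regular items, identically distributed or not. Let $U_1,\dots,U_m$ be independent and uniform on $(0,1)$, and set
\begin{equation}\label{eqn:beta}
\beta_m=\frac1m\cdot\sup_{p>0}\ p\cdot\Pr\left[\frac1{U_1}+\dots+\frac1{U_m}\ge p\right].
\end{equation}
We prove that the worst-case ratio over regular items is exactly $\beta_m$ (Theorem~\ref{thm:regular}). For example, $\beta_3\approx1.462$ while $H_3\approx1.833$. On the way we show that bundling is optimal for any number of i.i.d.\ equal revenue items (Theorem~\ref{thm:flat}). Without regularity, we determine the ratio up to an additive term that vanishes as $m\to\infty$ (Theorem~\ref{thm:general}):
\[
\rho_m=\beta_m+o(1)=\ln m-\ln\ln\ln m-\gamma+o(1).
\]
In particular, $H_m-\rho_m\to\infty$. We do not prove that $\rho_m=\beta_m$ for a fixed $m$.

Ahunbay and Vetta~\cite{AV21} study a different problem, that of pricing one item from two samples. They write the revenue as an integral over a cube of quantiles and treat the normalized revenue curve as the unknown. Regularity is then a family of linear constraints, and a monotonicity property on the cube makes the optimization manageable. We follow them in treating regularity in quantile space, with one quantile for each item instead of one for each sample. Whereas they finish with mixed-integer programs, we solve our optimization problem analytically. The linear constraints reduce it to flat curves, and a different monotonicity property then cuts the cube into one-dimensional problems.

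The idea of proving bundling optimal by cutting the type space into paths with monotone relative values is due to Haghpanah and Hartline~\cite{HH21}. What we add is that such paths exist for equal revenue items once the values are sorted. For irregular items we combine the core--tail method~\cite{LY13,CDW16,GH26} with the residual function used by Huang~\cite{H26}.

\subsection{Overview of Paper}

Section~\ref{sec:prelim} states the problem in quantile space and reduces regular items to flat revenue curves. Section~\ref{sec:bounds} solves the flat case and develops the estimates needed for irregular items. Section~\ref{sec:res} combines these into matching lower and upper bounds. The conclusion describes what remains open.

\section{Preliminaries}\label{sec:prelim}

The buyer's values $X=(X_1,\dots,X_m)$ are independent and non-negative. A \emph{mechanism} is a pair of Borel maps: an allocation $a:\mathbb R_+^m\to[0,1]^m$ and a payment $s:\mathbb R_+^m\to\mathbb R_+$. The utility $u(x)=a(x)\cdot x-s(x)$ must satisfy individual rationality and incentive compatibility:
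\begin{equation}\label{con:IC}
u(x)\ge0\qquad\text{and}\qquad u(x)\ge a(z)\cdot x-s(z)\qquad\forall x,z\in\mathbb R_+^m.
\end{equation}
Thus $u$ is convex and $a(x)$ is a subgradient of $u$ at $x$. The optimal revenue $\Rev(X)$ is the supremum of $\E[s(X)]$ over all mechanisms. Requiring non-negative payments does not change this supremum~\cite{HN17}. Throughout, $\wedge$ denotes the coordinatewise minimum.

\subsection{The Separate Selling Mechanism}

Item $i$ alone yields the revenue $r_i=\sup_p p\cdot\Pr[X_i\ge p]$. So selling separately yields $\SRev(X)=\sum_ir_i$, which we assume is positive and finite. We define $\rho_m=\sup_X\Rev(X)/\SRev(X)$, and write $\rho_m^{\rm reg}$ for the same supremum over regular items.

It is convenient to move the scale of each item from the value to the allocation, a change of units used by Hart and Reny~\cite{HR19}.

\begin{definition}
For $r\in\mathbb R_+^m$, an \emph{$r$-mechanism} is a pair of Borel maps $a:\mathbb R_+^m\to\prod_i[0,r_i]$ and $s:\mathbb R_+^m\to\mathbb R_+$ satisfying (\ref{con:IC}).
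\end{definition}

The constraints (\ref{con:IC}) are linear in $(a,s)$, so they are preserved by averaging.

\subsection{Revenue Curves and the Equal Revenue Instance}

For $q\in(0,1)$, let $v_i(q)=\sup\{p:\Pr[X_i\ge p]\ge q\}$. The \emph{revenue curve} of item $i$ is $R_i(q)=q\cdot v_i(q)$, and its supremum is $r_i$. The item is \emph{regular} if $R_i$ is concave. Since $v_i(U_i)$ has the law of $X_i$,
\[
\E[s(X)]=\int_{(0,1)^m}s\left(\frac{R_1(q_1)}{q_1},\dots,\frac{R_m(q_m)}{q_m}\right)dq.
\]
Our task is to maximize this integral over mechanisms and over curves with $R_i\le r_i$.

The flat curve $R_i\equiv1$ gives the equal revenue value $Z_i=1/U_i$, with $\Pr[Z_i\ge z]=1/z$ for $z\ge1$. Write $Z=(Z_1,\dots,Z_m)$ and $S_m=\sum_iZ_i$. By (\ref{eqn:beta}), the best revenue from posting a price for the grand bundle of $Z$ is $m\beta_m$. This is finite, as $\Pr[S_m\ge p]\le m^2/p$. Taking $X_i=v_i(U_i)$ couples any instance, regular or not, with $Z$ in such a way that
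\begin{equation}\label{eqn:dom}
X_i\le r_iZ_i\qquad\forall\,1\le i\le m.
\end{equation}

\subsection{The Validity of the Reduction to Flat Curves}

Inequality (\ref{eqn:dom}) does not by itself show that flat curves are the worst case, because payments need not be monotone.

\begin{example}[after \cite{HR15}]
Let the buyer choose between the first item at price $1$, the second item at price $2$, and nothing. With values $(1,5/2)$ he pays $2$. With the larger values $(2,5/2)$ he pays $1$.
\end{example}

So the mechanism must be changed when the curves are raised. For regular items this can be done without loss.

\begin{theorem}\label{thm:reduction}
Suppose the items are regular. For every mechanism $(a,s)$ there is an $r$-mechanism $(\hat a,\hat s)$ with $\E[\hat s(Z)]\ge\E[s(X)]$.
\end{theorem}

The proof needs two lemmas. The first writes a regular value as an equal revenue value with a random scale and a random cap. It rests on the known fact that revenue, as a function of price, is concave up to the monopoly price and non-increasing afterwards; Singla and Wang~\cite{SW24} call this half-concavity. We derive what we need from the supporting lines of the revenue curve.

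\begin{lemma}\label{lem:mixture}
If item $i$ is regular, there are random variables $A_i\in[0,\infty)$ and $T_i\in(0,\infty]$ such that $A_i,T_i,Z_i$ are independent, $\E[A_i]\le r_i$, and $(A_iZ_i)\wedge T_i$ has the law of $X_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. If $r=0$, take $A=0$ and $T=\infty$. Otherwise, extend $R$ continuously to $[0,1]$ and let $q^*$ be a maximizer. Define
\[
\mathcal L=\{(c,d)\in\mathbb R_+^2: R(q)\le c-dq\ \ \forall q\in[0,1]\},\qquad R^+(q)=\inf_{(c,d)\in\mathcal L}(c-dq).
\]
At any $q\in(q^*,1)$ the concave curve $R$ has a supporting line of non-positive slope, so $R^+(q)=R(q)$. For $q\le q^*$, every line in $\mathcal L$ satisfies $c-dq\ge c-dq^*\ge r$. As $(r,0)\in\mathcal L$, we have $R^+(q)=r$ there.

Let $X^+=R^+(U)/U$. For $p>0$, we have $X^+\ge p$ exactly when $U\le c/(p+d)$ for all $(c,d)\in\mathcal L$. Hence
\[
C(p):=p\cdot\Pr[X^+\ge p]=\min\left\{p,\ \inf_{(c,d)\in\mathcal L}\frac{cp}{p+d}\right\}.
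\]
This is an infimum of concave non-decreasing functions, so it is concave and non-decreasing. Also $0\le C(p)\le\min\{p,r\}$. Its right derivative is therefore non-increasing and right-continuous, lies in $[0,1]$, and tends to $0$. Choose $A$, independent of $Z$, so that $\Pr[A>p]$ equals this derivative. Then $\E[A\wedge p]=C(p)$, which gives $\E[A]\le r$ and
\[
\Pr[AZ\ge p]=\E[\min\{1,A/p\}]=C(p)/p=\Pr[X^+\ge p].
\]

If $q^*=0$ then $X^+=X$, and we take $T=\infty$. Otherwise let $p^*=r/q^*$. Both $X$ and $X^+$ are at least $p^*$ when $U<q^*$. They are equal, and at most $p^*$, when $U>q^*$. Thus $\Pr[X\ge p]=\Pr[X^+\ge p]$ for $p\le p^*$, while $\Pr[X^+\ge p]=r/p$ for $p>p^*$. Consequently
\[
\Pr[X\ge p]=\Pr[AZ\ge p]\cdot D(p),\qquad\text{where}\quad
D(p)=\begin{cases}1&p\le p^*\\ p\cdot\Pr[X\ge p]/r&p>p^*.\end{cases}
\]
For $p>p^*$, the quantile $q(p)=\Pr[X\ge p]$ is less than $q^*$. If it is positive, continuity of $v$ gives $v(q(p))=p$, so $D(p)=R(q(p))/r$. If it is zero, then $D(p)=0$. Since $R$ is non-decreasing on $[0,q^*]$, the function $D$ is non-increasing. It is also left-continuous with values in $[0,1]$. So we may choose $T$, independent of $(A,Z)$, with $\Pr[T\ge p]=D(p)$.
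\end{proof}

The second lemma removes the caps. It lets the buyer purchase the unallocated fraction of item $i$ at unit price $T_i$.

\begin{lemma}\label{lem:cap}
For every mechanism $(a,s)$ and every $T\in(0,\infty]^m$ there is a mechanism $(a^T,s^T)$, jointly Borel in $(T,x)$, such that $s^T(x)\ge s(x\wedge T)$ for all $x$.
\end{lemma}

\begin{proof}
Write $x'=x\wedge T$. Let $a_i^T(x)=1$ if $x_i>T_i$, and $a_i^T(x)=a_i(x')$ otherwise. Let
\[
s^T(x)=s(x')+\sum_{i:\,x_i>T_i}T_i\cdot(1-a_i(x')).
\]
A truthful buyer obtains $u(x')+\sum_i(x_i-T_i)^+\ge0$. If he instead reports $z$, his utility is
\[
\sum_{i:\,z_i\le T_i}a_i(z')x_i+\sum_{i:\,z_i>T_i}\big(x_i-T_i+a_i(z')T_i\big)-s(z').
\]
As $0\le a_i\le1$, the term for item $i$ in either sum is at most $a_i(z')x_i'+(x_i-T_i)^+$. By (\ref{con:IC}) applied to $x'$ and $z'$, the misreport does not help him.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
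Apply Lemma~\ref{lem:mixture} independently to each item, and write $Az=(A_1z_1,\dots,A_mz_m)$. For fixed $(A,T)$, the allocation $z\mapsto(A_i\cdot a_i^T(Az))_i$ and the payment $z\mapsto s^T(Az)$ satisfy (\ref{con:IC}). Hence so do their averages over $(A,T)$:
\[
\hat a_i(z)=\E[A_i\cdot a_i^T(Az)],\qquad\hat s(z)=\E[s^T(Az)].
\]
These are finite, because $0\le s^T(Az)\le\sum_iA_iz_i$. Moreover $0\le\hat a_i\le\E[A_i]\le r_i$, so $(\hat a,\hat s)$ is an $r$-mechanism. Finally, $\E[\hat s(Z)]\ge\E[s((AZ)\wedge T)]=\E[s(X)]$.
\end{proof}

\section{Revenue Bounds}\label{sec:bounds}

In Section~\ref{sec:paths} we solve the problem for flat curves. In Section~\ref{sec:residual} we prove three estimates that hold for arbitrary curves. In Section~\ref{sec:tail} we estimate the lower tail of $S_m$, which determines the asymptotics in both cases.

\subsection{Flat Curves: A Path Formulation}\label{sec:paths}

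\begin{theorem}\label{thm:flat}
Every $r$-mechanism satisfies $\E[s(Z)]\le\beta_m\cdot\sum_ir_i$. In particular $\Rev(Z)=m\beta_m$, so selling only the grand bundle is optimal for any number of i.i.d.\ equal revenue items.
\end{theorem}

The proof depends on a monotonicity property: as the total value grows, it becomes more concentrated on the most valuable items. Let $\Delta_m$ be the set of vectors with $w_1\ge\dots\ge w_m\ge0$ and $\sum_iw_i=1$. Write $w\preceq w'$ if $\sum_{i\le k}w_i\le\sum_{i\le k}w_i'$ for every $k$. Call a map $w:[m,\infty)\to\Delta_m$ a \emph{monotone path} if $w(t)\preceq w(t')$ whenever $t\le t'$, and all coordinates of $t\cdot w(t)$ are at least $1$. Let $Z^\downarrow$ denote $Z$ sorted in decreasing order.

\begin{lemma}\label{lem:paths}
There is a jointly measurable random monotone path $w$, independent of $S_m$, such that $S_m\cdot w(S_m)$ has the law of $Z^\downarrow$.
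\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, take $w\equiv1$. Now let $m\ge2$.

The minimum $\Lambda=\min_iZ_i$ has density $mz^{-m-1}$ on $[1,\infty)$. The variables $\ln Z_i$ are exponential, hence memoryless. So, conditional on $\Lambda$ and on its index, the other $m-1$ values divided by $\Lambda$ are independent equal revenue values. By induction, $Z^\downarrow$ therefore has the law of
\begin{equation}\label{eqn:peel}
\Lambda\cdot\big(Y\cdot\tilde w(Y),\,1\big),
\end{equation}
where $\Lambda,Y,\tilde w$ are independent, $Y$ has the law of $S_{m-1}$, and $\tilde w$ is a random monotone path for $m-1$ items. The coordinates of (\ref{eqn:peel}) sum to $S=\Lambda(1+Y)$. By a change of variables, the joint law of $(S,Y)$ is
\[
m\,t^{-m-1}\cdot\I[y\le t-1]\ dt\ \nu(dy),\qquad\text{where}\quad\nu(dy)=(1+y)^m\Pr[Y\in dy].
\]
Thus, given $S=t>m$, the law of $Y$ is the fixed measure $\nu$ restricted to $[m-1,t-1]$ and normalized. This interval has finite positive measure. The conditional distribution function is
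\[
F_t(c)=\frac{\nu([m-1,\min\{c,t-1\}])}{\nu([m-1,t-1])},
\]
which is non-increasing in $t$.

Let $\xi$ be uniform on $(0,1)$ and independent of everything else. Set $y(t)=\inf\{c:F_t(c)\ge\xi\}$ for $t>m$, and $y(m)=m-1$. Then $y(t)$ is Borel in $(t,\xi)$, is non-decreasing in $t$, and lies in $[m-1,t-1]$. Also $(S,y(S),\tilde w)$ has the law of $(S,Y,\tilde w)$. Define
\[
w(t)=\frac{\big(y(t)\cdot\tilde w(y(t)),\,1\big)}{1+y(t)}.
\]
This path depends only on $(\xi,\tilde w)$, so it is independent of $S$. As $\Lambda=S/(1+Y)$, the vector $S\cdot w(S)$ has the law of (\ref{eqn:peel}).

It remains to check that $w$ is a monotone path. The coordinates of $y\cdot\tilde w(y)$ are at least $1$, so $w(t)\in\Delta_m$. Since $t\ge1+y(t)$, the coordinates of $t\cdot w(t)$ are at least $1$. Finally, for $k<m$,
\[
\sum_{i\le k}w_i(t)=\frac{y(t)}{1+y(t)}\cdot\sum_{i\le k}\tilde w_i(y(t)),
\]
and both factors are non-decreasing in $t$.
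\end{proof}

Along a monotone path, a symmetric mechanism cannot beat a posted price. This is a version of the ratio-monotonicity principle of Haghpanah and Hartline~\cite{HH21}, and we give a direct proof.

\begin{lemma}\label{lem:onepath}
Let $(a,s)$ be an $(\bar r,\dots,\bar r)$-mechanism whose utility $u$ is invariant under permutations of the coordinates. For every monotone path $w$,
\[
\E\big[s(S_m\cdot w(S_m))\big]\le\bar r\cdot m\beta_m.
\]
\end{lemma}

\begin{proof}
Put $\sigma(t)=s(t\,w(t))$ and $\mu(t)=w(t)\cdot a(t\,w(t))\in[0,\bar r]$. Let $t<t'$. Since $w(t)\preceq w(t')$, the vector $w(t)$ is a convex combination of permutations of $w(t')$; this is a classical characterization of majorization~\cite{MOA11}. As $u$ is convex and symmetric,
\[
t'\mu(t')-\sigma(t')=u(t'w(t'))\ \ge\ u(t'w(t))\ \ge\ t'\mu(t)-\sigma(t),
\]
where the last step is (\ref{con:IC}). Hence $(\sigma(t')-\sigma(t))/t'\le\mu(t')-\mu(t)$. Individual rationality gives $\sigma(t)/t\le\mu(t)$. Summing these, any $t_1<\dots<t_k$ satisfy
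\begin{equation}\label{eqn:chain}
\frac{\sigma(t_1)}{t_1}+\sum_{j=2}^k\frac{\sigma(t_j)-\sigma(t_{j-1})}{t_j}\ \le\ \mu(t_k)\ \le\ \bar r.
\end{equation}

For $\ell>0$ let $\tau(\ell)=\inf\{t\ge m:\sigma(t)\ge\ell\}$, where $\inf\emptyset=\infty$. We claim that $\int_0^\infty d\ell/\tau(\ell)\le\bar r$. For a finite set $J\subset[m,\infty)$, define $\tau_J$ in the same way using only $t\in J$. Apply (\ref{eqn:chain}) to those points of $J$ at which $\sigma$ exceeds its value at all earlier points of $J$. The left side is then exactly $\int_0^\infty d\ell/\tau_J(\ell)$, so this integral is at most $\bar r$.

Now take $\epsilon>0$ and levels $0=\ell_0<\ell_1<\dots<\ell_n$. For each $j\ge1$ with $\tau(\ell_j)$ finite, place in $J$ a point $t\le(1+\epsilon)\tau(\ell_j)$ with $\sigma(t)\ge\ell_j$. Then $\tau_J\le(1+\epsilon)\tau(\ell_j)$ on $(\ell_{j-1},\ell_j]$, so $\sum_j(\ell_j-\ell_{j-1})/\tau(\ell_j)\le(1+\epsilon)\bar r$. These are the lower Riemann sums of the non-increasing function $1/\tau$, which proves the claim. We conclude that
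\[
\E[\sigma(S_m)]=\int_0^\infty\Pr[\sigma(S_m)\ge\ell]\,d\ell\le\int_0^\infty\Pr[S_m\ge\tau(\ell)]\,d\ell\le\int_0^\infty\frac{m\beta_m}{\tau(\ell)}\,d\ell\le\bar r\cdot m\beta_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For each permutation matrix $P$, the pair $z\mapsto(P^{\top}a(Pz),s(Pz))$ satisfies (\ref{con:IC}), has utility $u(Pz)$, and earns $\E[s(Z)]$ from $Z$. The average of these $m!$ pairs earns the same revenue, and has a symmetric utility and a symmetric payment. Each coordinate of its allocation is at most $\bar r=\frac1m\sum_ir_i$. So we may replace $(a,s)$ by this average.

By symmetry and Lemma~\ref{lem:paths}, $\E[s(Z)]=\E[s(Z^\downarrow)]=\E[s(S_m\cdot w(S_m))]$. Conditioning on $w$ and applying Lemma~\ref{lem:onepath} bounds this by $\bar r\cdot m\beta_m=\beta_m\sum_ir_i$. When all $r_i=1$, the bound equals the revenue of bundling.
\end{proof}

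\subsection{Arbitrary Curves: A Residual Formulation}\label{sec:residual}

Lemma~\ref{lem:mixture} can fail for irregular items. For these we show instead that any mechanism earning nearly $\ln m\cdot\SRev(X)$ behaves almost like a price for the grand bundle.

Scale the values so that $\sum_ir_i=1$, and fix a mechanism $(a,s)$. Let $b_i=1-a_i$ be the unallocated fraction of item $i$. As in Huang~\cite{H26}, consider the \emph{residual}
\[
h(x)=\sum_ix_i-u(x)=s(x)+b(x)\cdot x.
\]
By (\ref{con:IC}), $h$ is concave with supergradient $b(x)\in[0,1]^m$ at $x$, and $0\le h(x)\le\sum_ix_i$. In particular, $h$ is non-decreasing and $1$-Lipschitz in each coordinate, and $b_i(t,x_{-i})$ is non-increasing in $t$. Define
\[
\bar b_i(t)=\E[b_i(t,X_{-i})],\qquad B(t)=\sum_ir_i\cdot\bar b_i(t).
\]
Then $B$ is non-increasing with values in $[0,1]$. For $K>0$, let $x^K$ denote $x$ with each coordinate capped at $K$.

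We first bound the revenue due to large values. As in~\cite{CDW16,GH26}, the largest value is treated separately from the others.

\begin{lemma}\label{lem:core}
For every $K>0$,
\[
\E[s(X)]\le\E[h(X^K)]-\sum_i\E\big[X_i\,b_i(X)\cdot\I[X_i\le K]\big]+B(K)+\frac1{2K}.
\]
\end{lemma}

\begin{proof}
Let $N_t(x)$ be the number of coordinates of $x$ exceeding $t$. Let $e_i(x)=0$ if $x_i\le K$, and otherwise let
\[
e_i(x)=h(x)-h(K,x_{-i})-(x_i-K)\,b_i(x)=\int_K^{x_i}\big(b_i(t,x_{-i})-b_i(x)\big)\,dt\ \ge0.
\]
We claim that
\begin{equation}\label{eqn:pointwise}
s(x)+\sum_{j:\,x_j\le K}x_jb_j(x)\le h(x^K)+\sum_ie_i(x)+\int_K^\infty(N_t(x)-1)^+\,dt.
\end{equation}
If no coordinate exceeds $K$, both sides equal $h(x)$. Otherwise let $x_i$ be a largest coordinate. The left side is at most $h(x)-x_ib_i(x)\le h(K,x_{-i})+e_i(x)$. Further, $h(K,x_{-i})\le h(x^K)+\sum_{j\ne i}(x_j-K)^+$, and the last sum equals the integral in (\ref{eqn:pointwise}). This proves the claim.

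By independence, $\E[(N_t-1)^+]\le\E\binom{N_t}{2}\le\frac12(\sum_ir_i/t)^2=1/(2t^2)$. So the integral has expectation at most $1/(2K)$.

Finally, fix $x_{-i}$ and write $b(t)=b_i(t,x_{-i})$. For $0<c<b(K)$ let $p_c=\sup\{t:b(t)>c\}$. The set $\{t\in[K,x_i]:b(t)>c\ge b(x_i)\}$ is empty unless $c<b(K)$ and $x_i\ge p_c$, in which case its length is at most $p_c$. Integrating over $c$ gives
\[
e_i(x)\le\int_0^{b(K)}p_c\cdot\I[x_i\ge p_c]\,dc,
\]
where the integrand is zero if $p_c=\infty$. The expectation over $X_i$ is at most $r_i\,b(K)$. Thus $\sum_i\E[e_i(X)]\le B(K)$.
\end{proof}

Next, a high revenue forces the mechanism to allocate even items of small value.

\begin{lemma}\label{lem:small}
For every $\eta\in(0,1]$, we have $\E[s(X)]\le\ln m+\frac72-B(\eta)\cdot\ln(m\eta)$.
\end{lemma}

\begin{proof}
Take $K=1$ in Lemma~\ref{lem:core}. We have $h(X^1)\le\sum_i(X_i\wedge1)$, and $b_i(X)\ge b_i(\eta,X_{-i})$ whenever $X_i\le\eta$. By independence,
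\[
\E[s(X)]\le\frac32+\sum_i\E[\phi_i(X_i)],\qquad\text{where}\quad\phi_i(t)=(t\wedge1)-\bar b_i(\eta)\cdot t\cdot\I[t\le\eta].
\]
Items with $r_i=0$ contribute nothing. For the others, $\E[(r_iZ_i)\wedge1]=r_i+r_i\ln(1/r_i)$ and $\E[r_iZ_i\cdot\I[r_iZ_i\le\eta]]\ge r_i\ln(\eta/r_i)$. Since $\phi_i$ is non-decreasing, (\ref{eqn:dom}) gives
\[
\E[\phi_i(X_i)]\le r_i+r_i(1-\bar b_i(\eta))\ln\frac1{r_i}+r_i\bar b_i(\eta)\ln\frac1\eta.
\]
Now use $\ln(1/r_i)\le\ln m+1/(mr_i)$ and sum over $i$. The total is at most $2+(1-B(\eta))\ln m+B(\eta)\ln(1/\eta)$, as required.
\end{proof}

When such items are allocated, the residual is nearly constant. The variation of $h$ is also bounded coordinate by coordinate in~\cite{H26}. We need a vanishing bound, so we handle small and large increments differently.

\begin{lemma}\label{lem:conc}
Let $0<\eta<K$ and $M=\E[h(X^K)]$. Then
\[
\E\left[\Big(M-\frac{S_m}m\Big)^+\right]\ \le\ \E\big|h(X^K)-M\big|\ \le\ \sqrt{2\eta}+2\Big(B(\eta)+\frac1K\Big)\ln\frac K\eta.
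\]
\end{lemma}

\begin{proof}
The variable $S_m/m$ is the average of $\sum_ir_{\pi(i)}Z_i$ over all permutations $\pi$, and these sums have a common law. By convexity, $\E[(M-S_m/m)^+]\le\E[(M-\sum_ir_iZ_i)^+]$. By (\ref{eqn:dom}), $h(X^K)\le\sum_ir_iZ_i$. This gives the first inequality.

For the second, write $Y=X^K$ and let $\mathcal F_i$ be generated by $Y_1,\dots,Y_i$. Let $g_i(t)=\E[h(t,Y_{-i})\mid\mathcal F_{i-1}]$, so that $\E[h(Y)\mid\mathcal F_i]=g_i(Y_i)$. Put
\[
V_i=g_i(Y_i\wedge\eta)-g_i(0),\qquad Q_i=g_i(Y_i)-g_i(Y_i\wedge\eta).
\]
Since $g_i(0)$ is $\mathcal F_{i-1}$-measurable,
\[
h(Y)-M=\sum_i\big(V_i-\E[V_i\mid\mathcal F_{i-1}]\big)+\sum_i\big(Q_i-\E[Q_i\mid\mathcal F_{i-1}]\big).
\]
The terms of the first sum are martingale differences, and $0\le V_i\le X_i\wedge\eta$. So its second moment is at most $\sum_i\int_0^\eta2t\Pr[X_i>t]\,dt\le2\eta$, and its mean absolute value is at most $\sqrt{2\eta}$.

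As $Q_i\ge0$, the second sum has mean absolute value at most $2\sum_i\E[Q_i]$. The supergradient inequality at $(\eta,Y_{-i})$ and independence give
\[
\E[Q_i]\le\E[b_i(\eta,Y_{-i})]\cdot\E[(Y_i-\eta)^+]\le\Big(\bar b_i(\eta)+\frac1K\Big)\cdot r_i\ln\frac K\eta.
\]
Here we used $\Pr[Y\ne X]\le1/K$ and $\E[(Y_i-\eta)^+]=\int_\eta^K\Pr[X_i>t]\,dt$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Technical Notes on the Lower Tail}\label{sec:tail}

The last ingredient is a standard large deviation computation. From now on, $L=\ln m$.

\begin{lemma}\label{lem:tail}
Fix $c,\delta>0$, and let $p_m(c)=L-\ln(c\ln L)-\gamma$. For all sufficiently large $m$:
\begin{enumerate}
\item[(i)] $\Pr[S_m/m<p_m(c)]\le2L^{-c}$.
\item[(ii)] $\Pr[S_m/m\le p_m(c)+\delta]\ge\frac12L^{-c(1+\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $z\downarrow0$, the exponential integral satisfies $\int_z^\infty e^{-t}\,dt/t=-\ln z-\gamma+O(z)$. Integration by parts then gives
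\[
\E[e^{-zZ_1}]=e^{-z}-z\int_z^\infty\frac{e^{-t}}t\,dt=1+z(\ln z+\gamma-1)+O(z^2).
\]
Let $\theta=c\ln L$ and $\zeta=S_m/m-p_m(c)$. For a fixed $\lambda>0$, take $z=\lambda\theta/m$. Then
\[
\ln\E[e^{-\lambda\theta S_m/m}]=\lambda\theta\big(\ln(\lambda\theta)-L+\gamma-1\big)+O(\theta^2L^2/m),
\]
and hence
\begin{equation}\label{eqn:laplace}
\E[e^{-\lambda\theta\zeta}]=\exp\big(\theta(\lambda\ln\lambda-\lambda)+o(1)\big).
\end{equation}
With $\lambda=1$, Markov's inequality gives (i).

For (ii), we have $e^{-\theta\zeta}\le e^{-|\lambda-1|\theta\delta}e^{-\lambda\theta\zeta}$ both when $\lambda<1$ and $\zeta>\delta$, and when $\lambda>1$ and $\zeta<-\delta$. Applying (\ref{eqn:laplace}) with $\lambda=e^{-\delta}$ and $\lambda=e^\delta$ yields
\[
\E\big[e^{-\theta\zeta}\,\I[\zeta>\delta]\big]\le e^{-\theta(e^{-\delta}+\delta)+o(1)},\qquad
\E\big[e^{-\theta\zeta}\,\I[\zeta<-\delta]\big]\le e^{-\theta(e^{\delta}-\delta)+o(1)}.
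\]
Both bounds are $o(e^{-\theta})$, whereas $\E[e^{-\theta\zeta}]=e^{-\theta+o(1)}$. So for large $m$,
\[
e^{\theta\delta}\Pr[|\zeta|\le\delta]\ge\E\big[e^{-\theta\zeta}\,\I[|\zeta|\le\delta]\big]\ge\tfrac12e^{-\theta}.\qedhere
\]
\end{proof}

\section{Results: Matching Lower and Upper Bounds}\label{sec:res}

We begin with regular items, for which the two bounds coincide.

\begin{theorem}\label{thm:regular}
For every $m$ and all independent regular items, $\Rev(X)\le\beta_m\cdot\SRev(X)$. Equality holds for i.i.d.\ equal revenue items. Thus $\rho_m^{\rm reg}=\beta_m$.
\end{theorem}

\begin{proof}
The inequality follows from Theorems~\ref{thm:reduction} and~\ref{thm:flat}. The items of $Z$ are regular, with $\SRev(Z)=m$ and $\Rev(Z)=m\beta_m$.
\end{proof}

Regularity can be exchanged for a restriction on the mechanism.

\begin{corollary}\label{cor:monotone}
For arbitrary independent items, a mechanism whose payment is non-decreasing in each value earns at most $\beta_m\cdot\SRev(X)$. This is tight.
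\end{corollary}

\begin{proof}
Write $rz=(r_1z_1,\dots,r_mz_m)$. The allocation $z\mapsto(r_ia_i(rz))_i$ and the payment $z\mapsto s(rz)$ form an $r$-mechanism, and $s(X)\le s(rZ)$ by (\ref{eqn:dom}). Now apply Theorem~\ref{thm:flat}. Bundling the items of $Z$ shows tightness.
\end{proof}

The constants $\beta_m$ are easy to evaluate. Let $G_m(p)=\Pr[S_m\ge p]$. The identity $S=\Lambda(1+Y)$ from Lemma~\ref{lem:paths} gives the recursion
\[
G_m(p)=\E\left[\min\Big\{1,\frac{1+S_{m-1}}p\Big\}^m\right]=\frac1{p^m}\int_0^pm\,t^{m-1}G_{m-1}(t-1)\,dt.
\]
For $p\ge2$ and $p\ge3$ respectively, we obtain
\[
p\,G_2(p)=2+\frac{2\ln(p-1)}p,\qquad
p\,G_3(p)=3+\frac{6(p-2)\ln(p-2)}{p(p-1)}+\frac{12}{p^2}\int_2^{p-1}\frac{\ln(y-1)}y\,dy.
\]
The first recovers the constant $\beta_2=1+W(1/e)$ of Hart and Nisan~\cite{HN17}. Numerically, the second is maximized near $p=7.4$, giving $\beta_3\approx1.462$. So selling three regular items separately guarantees about $68\%$ of the optimal revenue, where the bound $H_3$ gives about $55\%$.

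We now turn to arbitrary distributions.

\begin{theorem}\label{thm:general}
As $m\to\infty$, both $\rho_m$ and $\beta_m$ equal $\ln m-\ln\ln\ln m-\gamma+o(1)$.
\end{theorem}

\begin{proof}
The claimed expression is $p_m(1)+o(1)$, and $p_m(c)=p_m(1)-\ln c$.

For the lower bound, fix $c>1$. By Lemma~\ref{lem:tail}(i),
\[
\rho_m\ge\beta_m\ge p_m(c)\cdot(1-2L^{-c})=p_m(1)-\ln c-o(1).
\]
Letting $c\downarrow1$ shows that $\liminf(\beta_m-p_m(1))\ge0$.

For the upper bound, fix $\delta\in(0,1)$. Take any instance with $\sum_ir_i=1$ and any mechanism. All the estimates below are uniform in both. We may assume $\E[s(X)]\ge L-\ln L$, since otherwise $\E[s(X)]\le p_m(1)$ for large $m$. Set $\eta=L^{-2}$, $K=L$ and $M=\E[h(X^K)]$. Lemma~\ref{lem:small} gives
\[
B(K)\le B(\eta)\le\frac{\ln L+7/2}{L-2\ln L}=O\Big(\frac{\ln L}L\Big).
\]
Lemmas~\ref{lem:core} and~\ref{lem:conc} then give
\begin{equation}\label{eqn:final}
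\E[s(X)]\le M+O\Big(\frac{\ln L}L\Big)\qquad\text{and}\qquad\E\left[\Big(M-\frac{S_m}m\Big)^+\right]=O\Big(\frac{\ln^2L}L\Big).
\end{equation}
Suppose that $M\ge p_m(1-\delta)+2\delta$. By Lemma~\ref{lem:tail}(ii) with $c=1-\delta$,
\[
\E\left[\Big(M-\frac{S_m}m\Big)^+\right]\ge\delta\cdot\Pr\left[\frac{S_m}m\le p_m(1-\delta)+\delta\right]\ge\frac\delta2\cdot\frac{L^{\delta^2}}L.
\]
For large $m$ this contradicts (\ref{eqn:final}). Hence $M<p_m(1-\delta)+2\delta$, and so
\[
\rho_m\le p_m(1)-\ln(1-\delta)+2\delta+o(1).
\]
Letting $\delta\downarrow0$ shows that $\limsup(\rho_m-p_m(1))\le0$.
\end{proof}

\section{Conclusion}

We have determined the guarantee of separate selling exactly for any number of regular items, and up to a vanishing additive term in the ratio for arbitrary items. In both cases the matching instance has identical flat revenue curves, and its optimal mechanism is one price for the grand bundle.

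The main question we leave open is whether $\rho_m=\beta_m$ for each fixed $m\ge3$. By Theorem~\ref{thm:regular} and Corollary~\ref{cor:monotone}, a counterexample would need both an irregular item and a non-monotone mechanism. By Theorem~\ref{thm:general}, its advantage would vanish as $m$ grows. Our reduction uses regularity only through Lemma~\ref{lem:mixture}, so the bound $\beta_m$ holds for all items that admit the representation in that lemma.

A second question concerns items of unequal scales. Undoing the change of units in Theorem~\ref{thm:reduction} shows that $(r_1Z_1,\dots,r_mZ_m)$ has the largest optimal revenue among regular items with given revenues $r_1,\dots,r_m$. Solving this instance would give the tight guarantee for every vector $r$.

\end{document}
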